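\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Mean Field Analysis of Neural Networks:\\ A Short Proof of the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
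We give a short proof of the central limit theorem of Sirignano and Spiliopoulos for a neural network with one hidden layer, in the regime where the width $N$ and the number of stochastic gradient steps grow together. Up to an error of order $N^{-1/2}$, the fluctuation of the empirical measure of the parameters is the image of a sum of independent random variables under a fixed bounded linear map. This map is the solution map of the limiting stochastic partial differential equation. One estimate on it gives the a priori bound, the convergence, and the uniqueness of the limit. The hypotheses are unchanged, and the result holds in a larger range of Sobolev spaces.
\end{abstract}

\section{Introduction}

A wide neural network trained by stochastic gradient descent can be viewed as a system of interacting particles, one for each hidden unit. As the width grows, the empirical measure of the particles approaches the solution of a deterministic nonlinear equation \cite{SSLLN,MMN,RV}. Sirignano and Spiliopoulos \cite{SSCLT} found the next term of the expansion. They proved that the rescaled deviation from the mean-field limit converges, in a negative Sobolev space, to the Gaussian solution of a linear stochastic partial differential equation (SPDE). This paper gives a simpler proof of their theorem.

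The proof in \cite{SSCLT} follows the Hilbertian method of \cite{FM}. It couples the network to an auxiliary system of independent particles and derives an energy inequality by summing over a basis, with the help of Hilbert--Schmidt embeddings. It then establishes compact containment and regularity in time, identifies the limit points, and proves uniqueness by a second energy argument. The extension to mini-batches and added noise in \cite{DGMN} also proceeds by relative compactness, identification and uniqueness.

We replace these steps by one deterministic lemma, which solves the linearized mean-field equation with an arbitrary bounded input. The solution map loses one derivative, and this would ordinarily prevent a Gronwall argument. The loss is harmless here. The quadratic remainder is a product of two factors: one sees the fluctuation only through smooth test functions, and the other is a difference of probability measures. A first application of the lemma therefore bounds the fluctuation process. A second application shows that this process is asymptotically a linear function of independent random variables. The continuous mapping theorem finishes the proof.

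Several ingredients have a history. For finite-dimensional density dependent Markov chains, deducing a central limit theorem from the linearized integral equation is Kurtz's argument \cite[Chapter 11]{EK}. Pathwise approaches to mean-field fluctuations go back to Braun and Hepp \cite{BH} and Tanaka \cite{Tanaka}; see also \cite{CDFM}. Mitoma \cite{Mitoma} solved the limiting equation for interacting diffusions by means of an evolution operator. For networks trained by gradient flow, where there is no sampling noise, \cite{CRBV} describes the fluctuations through characteristics and a Volterra equation, and \cite{PN} treats several layers. The paper \cite{GGK} proves a quantitative central limit theorem for an SPDE model of training, and relies on an existing central limit theorem for the discrete algorithm. Closest to our linear lemma is \cite{DGLMNS}, which takes the central limit theorem as given and computes the covariance of the limit from the adjoint transport equation. Finally, the Taylor expansion and martingale decomposition in Section \ref{S:Prelim} are those of \cite{SSCLT}, which also uses the smoothness of the network's output as a test function. Our contribution is the argument that closes the estimates using the solution map alone.

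Let $D=d+1$ and write $z=(c,w)\in\R\times\R^d$ for the parameters of one unit. The network is
\[
g^N_\theta(x)=\frac1N\sum_{i=1}^N c^i\sigma(w^i\cdot x),\qquad \theta=(z^1,\dots,z^N).
\]
Given a learning rate $\alpha$ and data $\xi_k=(x_k,y_k)\in\R^d\times\R$, it is trained by
\begin{equation}\label{SGD}
\begin{aligned}
c^i_{k+1}&=c^i_k+\frac{\alpha}{N}\big(y_k-g^N_{\theta_k}(x_k)\big)\sigma(w^i_k\cdot x_k),\\
w^i_{k+1}&=w^i_k+\frac{\alpha}{N}\big(y_k-g^N_{\theta_k}(x_k)\big)c^i_k\,\sigma'(w^i_k\cdot x_k)\,x_k.
\end{aligned}
\end{equation}
Fix $0<T<\infty$. The empirical measure and its time-rescaled version are
\[
\nu^N_k=\frac1N\sum_{i=1}^N\delta_{z^i_k},\qquad \mu^N_t=\nu^N_{\floor{Nt}},\quad t\in[0,T].
\]
We write $\la f,\zeta\ra$ for the action of a measure or distribution $\zeta$ on a function $f$, and $D_S([0,T])$ for the Skorokhod space of c\`adl\`ag paths in $S$. Our hypotheses are those of \cite{SSCLT}.

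\begin{assumption}\label{A}
\leavevmode
\begin{itemize}
\item $\sigma\in C_b^\infty(\R)$.
\item The samples $\xi_k$ are i.i.d., and their law $\pi$ has compact support.
\item The initial values $z^i_0$ are i.i.d.\ and independent of the data, and their law $\bar\mu_0$ has compact support.
\end{itemize}
\end{assumption}

\subsection{Law of Large Numbers}

Let $E$ be the space of probability measures on $\R^D$ with the weak topology.

\begin{theorem}[\cite{SSLLN}]\label{T:LLN}
Under Assumption \ref{A}, $\mu^N$ converges in probability in $D_E([0,T])$ to a deterministic path $\bar\mu$. For every $f\in C_b^2(\R^D)$,
\begin{equation}\label{MF}
\la f,\bar\mu_t\ra=\la f,\bar\mu_0\ra+\alpha\int_0^t\!\!\int\big(y-\la c\sigma(w\cdot x),\bar\mu_s\ra\big)\la\nabla(c\sigma(w\cdot x))\cdot\nabla f,\bar\mu_s\ra\,\pi(dx,dy)\,ds.
\end{equation}
\end{theorem}

We use this theorem only to define the centering $\bar\mu$ and to locate its support.

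\subsection{Main Result: A Central Limit Theorem}

The fluctuation process is
\[
\eta^N_t=\sqrt N\,(\mu^N_t-\bar\mu_t).
\]
By Lemma \ref{L:support} below, all the measures $\mu^N_t$ and $\bar\mu_t$ are supported in one compact set $K$. Let $\Theta$ be any bounded open set containing $K$; the cube chosen in \cite{SSCLT} is an example. Let $W^{-J,2}$ be the dual of the Sobolev space $W_0^{J,2}(\Theta)$. The function $c\sigma(w\cdot x)$ does not vanish at the boundary of $\Theta$, so we fix $b\in C_c^\infty(\Theta)$ equal to one near $K$ and set
\[
\varphi_x(c,w)=b(c,w)\,c\sigma(w\cdot x),\qquad
\mathcal R_s[f](x,y)=\big(y-\la\varphi_x,\bar\mu_s\ra\big)\la\nabla\varphi_x\cdot\nabla f,\bar\mu_s\ra .
\]

\begin{theorem}\label{T:CLT}
Let Assumption \ref{A} hold and let $J\ge\floor{D/2}+6$ be an integer.
\begin{enumerate}
\item[(i)] The sequence $\{\eta^N\}$ is relatively compact in $D_{W^{-J,2}}([0,T])$ and converges there in distribution to a mean-zero Gaussian process $\bar\eta$. The paths of $\bar\eta$ are continuous in $W^{-(J-1),2}$, and each $\bar\eta_t$ is supported in $K$.
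\item[(ii)] Almost surely, for all $t\le T$ and $f\in W_0^{J,2}(\Theta)$,
\begin{equation}\label{SPDE}
\begin{aligned}
\la f,\bar\eta_t\ra=\la f,\bar\eta_0\ra&+\alpha\int_0^t\!\!\int\big(y-\la\varphi_x,\bar\mu_s\ra\big)\la\nabla\varphi_x\cdot\nabla f,\bar\eta_s\ra\,\pi(dx,dy)\,ds\\
&-\alpha\int_0^t\!\!\int\la\varphi_x,\bar\eta_s\ra\la\nabla\varphi_x\cdot\nabla f,\bar\mu_s\ra\,\pi(dx,dy)\,ds+\la f,\bar M_t\ra.
\end{aligned}
\end{equation}
Here $\bar M$ is a continuous mean-zero Gaussian martingale independent of $\bar\eta_0$, and
\begin{equation}\label{Cov}
\begin{aligned}
\Cov\big(\la f,\bar\eta_0\ra,\la g,\bar\eta_0\ra\big)&=\Cov_{\bar\mu_0}(f,g),\\
\Cov\big(\la f,\bar M_t\ra,\la g,\bar M_r\ra\big)&=\alpha^2\int_0^{t\wedge r}\Cov_\pi\big(\mathcal R_s[f],\mathcal R_s[g]\big)\,ds.
\end{aligned}
\end{equation}
\item[(iii)] The solution of \eqref{SPDE} is unique, pathwise and in law, among processes with bounded measurable paths in $W^{-J,2}$. This holds even if \eqref{SPDE} is imposed only for $f\in C_c^\infty(\Theta)$.
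\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.5]{SSCLT}, which is stated for $J\ge3\lceil D/2\rceil+7$. Since $\bar\eta_s$ and $\bar\mu_s$ are supported in $K$, one may write $c\sigma(w\cdot x)$ for $\varphi_x$ in \eqref{SPDE} and \eqref{Cov}. This gives the equation and the noise covariance of \cite{SSCLT}. The cutoff $b$ can be taken equal to one near any given compact subset of $\Theta$. Hence (iii) also gives uniqueness for the equation without cutoff, among solutions supported in a compact subset of $\Theta$, which is the class used in \cite[Section 6]{SSCLT}.
\end{remark}

\subsection{Outline of Paper}

Section \ref{S:Sobolev} introduces the function spaces, and Section \ref{S:Prelim} writes $\eta^N$ as the solution of a linear equation. Section \ref{S:Linear} solves that equation. Section \ref{S:Bound} bounds and linearizes $\eta^N$, and Section \ref{S:Noise} treats the driving noise. Theorem \ref{T:CLT} is proved in Section \ref{S:Proof}, and Section \ref{S:Conclusion} concludes. The appendix contains the method of characteristics in the form we need.

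\section{Sobolev Spaces}\label{S:Sobolev}

Throughout, $C$ denotes a deterministic constant that may change from line to line. It may depend on the model, $T$, $\Theta$, $b$ and the Sobolev indices, but not on $N$, on $t\le T$, or on $\xi=(x,y)$ in the support of $\pi$. Let $\cP(K)$ be the set of probability measures supported in $K$.

\begin{lemma}\label{L:support}
There is a compact set $K\subset\R^D$ such that $\mu^N_t,\bar\mu_t\in\cP(K)$ almost surely, for all $N$ and $t\le T$.
\end{lemma}

\begin{proof}
Let $m_k=1+\max_i|c^i_k|$. Then $|y_k-g^N_{\theta_k}(x_k)|\le Cm_k$, so \eqref{SGD} gives $m_{k+1}\le(1+C/N)m_k$. Hence $m_k\le C$ for $k\le NT$, and then $|w^i_{k+1}-w^i_k|\le C/N$ for these $k$. The parameters therefore stay in a fixed cube $K$. The $\cP(K)$-valued paths form a closed subset of $D_E([0,T])$, so $\bar\mu$ is one of them.
\end{proof}

For an integer $j\ge0$, $W_0^{j,2}(\Theta)$ is the closure of $C_c^\infty(\Theta)$ in the norm $\norm f_j^2=\sum_{|k|\le j}\int_\Theta|\partial^kf|^2$. Its dual $W^{-j,2}$, with norm $\norm\cdot_{-j}$, is a separable Hilbert space of distributions on $\Theta$. These duals increase with $j$, and $\norm\cdot_{-j-1}\le\norm\cdot_{-j}$. Set
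\[
p=\floor{D/2}+3,
\]
so that $J\ge p+3$. The Sobolev embedding theorem \cite[Theorem 4.12]{AF} says that $\norm f_{C^r}\le C\norm f_j$ on $W_0^{j,2}(\Theta)$ when $j>D/2+r$. In particular,
\begin{equation}\label{Sob}
\norm\mu_{-(p-2)}\le C\quad\text{for }\mu\in\cP(K),\qquad\norm f_{C^2}\le C\norm f_p .
\end{equation}

For a path $h:[0,T]\to W^{-j,2}$, put
\[
\norm h_{-j,t}=\sup_{s\le t}\norm{h_s}_{-j}.
\]
Let $\cB_j$ be the Banach space of bounded Borel paths with the norm $\norm\cdot_{-j,T}$, and let $\cC_j$ be its separable subspace of continuous paths. Integrals of distributions are Bochner integrals. An equation between paths is an equality of distributions for every $t$, so it may be checked on $C_c^\infty(\Theta)$.

\section{Preliminary Calculations}\label{S:Prelim}

Define $G_x$ by $\la f,G_x\zeta\ra=\alpha\la\nabla\varphi_x\cdot\nabla f,\zeta\ra$. The function $\varphi_x$ belongs to $C_c^\infty(\Theta)$, and each of its derivatives is continuous and bounded in $(x,z)$ for bounded $x$. Hence, for every $j\ge0$,
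\begin{equation}\label{Gbound}
|\la\varphi_x,\zeta\ra|+\norm{G_x\zeta}_{-j-1}\le C\norm\zeta_{-j}.
\end{equation}
The drift produced by one sample, its mean, and its centered version are
\[
F_\xi(\mu)=\big(y-\la\varphi_x,\mu\ra\big)G_x\mu,\qquad F(\mu)=\int F_\xi(\mu)\,\pi(d\xi),\qquad\tilde F_\xi=F_\xi-F.
\]
For $\mu,\mu'\in\cP(K)$ we have the identity
\begin{equation}\label{Fdiff}
F_\xi(\mu)-F_\xi(\mu')=\big(y-\la\varphi_x,\mu'\ra\big)G_x(\mu-\mu')-\la\varphi_x,\mu-\mu'\ra G_x\mu .
\end{equation}
So, by \eqref{Sob} and \eqref{Gbound},
\begin{equation}\label{Fbound}
\norm{F_\xi(\mu)}_{-(p-1)}\le C,\qquad\norm{F_\xi(\mu)-F_\xi(\mu')}_{-j-1}\le C\norm{\mu-\mu'}_{-j}\quad(j\ge p-2).
\end{equation}
The same bounds hold for $F$ and $\tilde F_\xi$. Equation \eqref{MF} reads
\begin{equation}\label{MF2}
\bar\mu_t=\bar\mu_0+\int_0^tF(\bar\mu_s)\,ds,
\end{equation}
and therefore $t\mapsto\bar\mu_t$ is Lipschitz in $W^{-(p-1),2}$.

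The derivative of $F$ at $\bar\mu_t$ is the operator $A_t\zeta=L_t\zeta-Q(\zeta,\bar\mu_t)$, where
\[
L_t\zeta=\int\big(y-\la\varphi_x,\bar\mu_t\ra\big)G_x\zeta\,\pi(d\xi),\qquad
Q(\zeta,\rho)=\int\la\varphi_x,\zeta\ra\,G_x\rho\,\pi(d\xi).
\]
Indeed, integrating \eqref{Fdiff} with $\mu'=\bar\mu_t$ gives
\begin{equation}\label{Fexp}
F(\mu)-F(\bar\mu_t)=A_t(\mu-\bar\mu_t)-Q(\mu-\bar\mu_t,\mu-\bar\mu_t).
\end{equation}
By \eqref{Gbound},
\begin{equation}\label{Qbound}
\norm{Q(\zeta,\rho)}_{-j-1}\le C\norm\zeta_{-l}\norm\rho_{-j}\qquad\text{for all }j,l\ge0,
\end{equation}
and $\norm{A_t\zeta}_{-j-1}\le C\norm\zeta_{-j}$ for $j\ge p-2$. The freedom to choose $l$ in \eqref{Qbound} is what will absorb the loss of a derivative.

For a sequence $X=(X_k)_{0\le k\le NT}$ in a separable Hilbert space, let
\[
I^N_t[X]=\sqrt N\int_0^tX_{\floor{Ns}}\,ds .
\]
This is the polygonal interpolation of the partial sums of $N^{-1/2}X_k$. The norm of a polygonal path is largest at a vertex. So if the $X_k$ are square-integrable martingale differences, Doob's inequality and orthogonality give
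\begin{equation}\label{Doob}
\E\sup_{t\le T}\norm{I^N_t[X]}^2\le\frac4N\sum_{k\le NT}\E\norm{X_k}^2 .
\end{equation}
We apply this to
\[
\Delta_k=\tilde F_{\xi_k}(\nu^N_k),\qquad\bar\Delta_k=\tilde F_{\xi_k}(\bar\mu_{k/N}).
\]
Both are martingale differences for the filtration generated by the initialization and the data, because $\nu^N_k$ depends only on $\theta_0,\xi_0,\dots,\xi_{k-1}$. Both are bounded in $W^{-p,2}$, and the $\bar\Delta_k$ are independent.

\begin{lemma}\label{L:prelimit}
We have $\eta^N_t=h^N_t+\int_0^tA_s\eta^N_s\,ds$, where
\[
h^N=\eta^N_0+I^N[\Delta]+\Gamma^N+R^N,\qquad
\Gamma^N_t=-\int_0^tQ(\eta^N_s,\mu^N_s-\bar\mu_s)\,ds,
\]
and $\norm{R^N}_{-p,T}\le CN^{-1/2}$.
\end{lemma}

\begin{proof}
For $k\le NT$, the update \eqref{SGD} is
\[
z^i_{k+1}-z^i_k=\frac\alpha N\big(y_k-\la\varphi_{x_k},\nu^N_k\ra\big)\nabla\varphi_{x_k}(z^i_k),
\]
a step of length at most $C/N$. Expand $f\in C_c^\infty(\Theta)$ to first order at $z^i_k$ and average over $i$. The error is at most $CN^{-2}\norm f_{C^2}$, so by \eqref{Sob},
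\[
\norm{\nu^N_{k+1}-\nu^N_k-N^{-1}F_{\xi_k}(\nu^N_k)}_{-p}\le CN^{-2}.
\]
Sum over $k<\floor{Nt}$, and use \eqref{Fbound} on the remaining interval $[\floor{Nt}/N,t]$. This gives
\[
\Big\lVert\mu^N_t-\mu^N_0-\int_0^t\big(F(\mu^N_s)+\Delta_{\floor{Ns}}\big)\,ds\Big\rVert_{-p}\le\frac CN .
\]
Now subtract \eqref{MF2}, multiply by $\sqrt N$, and apply \eqref{Fexp}.
\end{proof}

\section{Existence and Uniqueness for the Linear Equation}\label{S:Linear}

Both the equation of Lemma \ref{L:prelimit} and the SPDE \eqref{SPDE} have the form
\begin{equation}\label{Lin}
\zeta_t=h_t+\int_0^tA_s\zeta_s\,ds .
\end{equation}
For \eqref{SPDE} the input is $h=\bar\eta_0+\bar M$. We solve \eqref{Lin} for an arbitrary bounded input. The operator $L_t$ is a transport operator:
\[
\la f,L_t\zeta\ra=\la v_t\cdot\nabla f,\zeta\ra,\qquad v_t(z)=\alpha\int\big(y-\la\varphi_x,\bar\mu_t\ra\big)\nabla\varphi_x(z)\,\pi(d\xi).
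\]
The method of characteristics therefore gives the following lemma, whose proof is in Appendix \ref{App}.

\begin{lemma}\label{L:transport}
Let $j\ge0$ and $\gamma\in\cB_j$. The equation $u_t=\int_0^t(L_su_s+\gamma_s)\,ds$ has exactly one solution $u=\cT\gamma$ in $\cB_j$, and $\norm{u_t}_{-j}\le C\int_0^t\norm{\gamma_s}_{-j}\,ds$.
\end{lemma}

\begin{lemma}\label{L:linear}
Let $j\ge p$ and $h\in\cB_j$. Equation \eqref{Lin} has exactly one solution $\zeta=\cS h$ in $\cB_{j+1}$. The map $\cS$ is linear, does not depend on $j$, and satisfies
\begin{equation}\label{Sbound}
\norm{\cS h}_{-j-1,t}\le C\norm h_{-j,t},\qquad t\le T.
\end{equation}
Moreover, $\cS$ is a bounded operator from $\cC_j$ to $\cC_{j+2}$.
\end{lemma}

\begin{proof}
In terms of $u=\zeta-h\in\cB_{j+1}$, equation \eqref{Lin} is
\[
u_t=\int_0^t\big(L_su_s+A_sh_s-Q(u_s,\bar\mu_s)\big)\,ds .
\]
The paths $Ah$ and $Q(u,\bar\mu)$ lie in $\cB_{j+1}$. By Lemma \ref{L:transport}, the equation is equivalent to
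\[
u+Vu=\cT(Ah),\qquad\text{where }Vu=\cT\big(Q(u,\bar\mu)\big).
\]
By \eqref{Sob} and \eqref{Qbound}, $\norm{Vu}_{-j-1,t}\le C\int_0^t\norm u_{-j-1,s}\,ds$. Iterating,
\[
\norm{V^nu}_{-j-1,t}\le\frac{(Ct)^n}{n!}\norm u_{-j-1,t}.
\]
So the unique solution is $u=\sum_{n\ge0}(-V)^n\cT(Ah)$, and $\norm u_{-j-1,t}\le e^{Ct}\norm{\cT(Ah)}_{-j-1,t}\le C\norm h_{-j,t}$. This proves \eqref{Sbound}. The spaces $\cB_j$ increase with $j$, so uniqueness shows that $\cS$ does not depend on $j$. Finally, $u_t=\int_0^tA_s\zeta_s\,ds$ is Lipschitz in $W^{-j-2,2}$, which gives the last claim.
\end{proof}

\section{Uniform Bound and Linearization}\label{S:Bound}

For each $N$, the paths $\eta^N$ and $h^N$ lie in $\cB_p$. Lemmas \ref{L:prelimit} and \ref{L:linear} therefore give
\[
\eta^N=\cS h^N .
\]
We apply \eqref{Sbound} to this identity twice, with $j=p$ and with $j=p+2$.

\begin{lemma}\label{L:bound}
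$\E\norm{\eta^N}_{-p-1,T}^2\le C$.
\end{lemma}

\begin{proof}
By \eqref{Sob}, $\norm{\mu^N_s-\bar\mu_s}_{-(p-1)}\le C$. Thus \eqref{Qbound}, with $j=p-1$ and $l=p+1$, gives
\[
\norm{\Gamma^N}_{-p,t}\le C\int_0^t\norm{\eta^N_s}_{-p-1}\,ds .
\]
Let $Y=1+\norm{\eta^N_0}_{-p}+\norm{I^N[\Delta]}_{-p,T}$. By \eqref{Sbound} with $j=p$,
\[
\norm{\eta^N}_{-p-1,t}\le C\norm{h^N}_{-p,t}\le CY+C\int_0^t\norm{\eta^N}_{-p-1,s}\,ds .
\]
Gronwall's lemma yields $\norm{\eta^N}_{-p-1,T}\le CY$. Since $\eta^N_0$ is a normalized sum of centered i.i.d.\ vectors in a Hilbert space, $\E\norm{\eta^N_0}_{-p}^2\le\int\norm{\delta_z}_{-p}^2\,\bar\mu_0(dz)\le C$. Together with \eqref{Doob}, this gives $\E Y^2\le C$.
\end{proof}

We can now replace $h^N$ by a sum of independent terms,
\[
Z^N=\eta^N_0+I^N[\bar\Delta]\in\cC_p .
\]

\begin{lemma}\label{L:linearization}
$\E\norm{\eta^N-\cS Z^N}_{-p-3,T}\le CN^{-1/2}$.
\end{lemma}

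\begin{proof}
We have $h^N-Z^N=I^N[\Delta-\bar\Delta]+\Gamma^N+R^N$. Since $\mu^N-\bar\mu=N^{-1/2}\eta^N$, the bounds \eqref{Fbound} and \eqref{Qbound} with $j=l=p+1$ give
\[
\norm{\Delta_k-\bar\Delta_k}_{-p-2}\le CN^{-1/2}\norm{\eta^N}_{-p-1,T},\qquad
\norm{\Gamma^N}_{-p-2,T}\le CN^{-1/2}\norm{\eta^N}^2_{-p-1,T}.
\]
By \eqref{Doob}, Lemma \ref{L:bound} and the bound on $R^N$, it follows that $\E\norm{h^N-Z^N}_{-p-2,T}\le CN^{-1/2}$. Now apply \eqref{Sbound} with $j=p+2$.
\end{proof}

\section{Convergence of the Driving Noise}\label{S:Noise}

We use two classical facts.
\begin{enumerate}
\item[(a)] \emph{The finite-dimensional invariance principle} (a special case of \cite[Theorem 7.1.4]{EK}). For each $N$, let $X^N_k$ be independent centered vectors in $\R^n$, bounded uniformly in $N$ and $k$. Suppose that $N^{-1}\sum_{k<\floor{Nt}}\Cov(X^N_k)\to\Sigma(t)$ for each $t$, with $\Sigma$ continuous. Then $I^N[X^N]$ converges in distribution in $C([0,T];\R^n)$ to the mean-zero Gaussian process with independent increments and covariance $\Sigma(t)$.
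\item[(b)] On the laws on a complete separable metric space, the bounded Lipschitz metric $\beta$ is complete and metrizes weak convergence \cite[Theorem 11.3.3 and Corollary 11.5.5]{Dudley}. By its definition, the $\beta$-distance between the laws of two random variables is at most their expected distance.
\end{enumerate}

\begin{lemma}\label{L:noise}
$Z^N$ converges in distribution in $\cC_p$ to $\bar Z=\bar\eta_0+\bar M$. Here $\bar\eta_0$ and $\bar M$ are independent, mean-zero and Gaussian with the covariances \eqref{Cov}, and $\bar M$ starts at zero and has independent increments.
\end{lemma}

\begin{proof}
Put $\psi_s(\xi)=\tilde F_\xi(\bar\mu_s)$, so that $\bar\Delta_k=\psi_{k/N}(\xi_k)$. By \eqref{Fbound} and \eqref{MF2}, $\psi_s(\xi)$ is bounded and Lipschitz in $s$ as an element of $W^{-p,2}$, uniformly in $\xi$. Let $P_n$ be the orthogonal projection of $W^{-p,2}$ onto the span of the first $n$ vectors of an orthonormal basis.

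Fix $n$. The vector $P_n\eta^N_0$ converges in distribution by the ordinary central limit theorem. The process $P_nI^N[\bar\Delta]$ converges by (a), since the sums there are Riemann sums for $\Sigma(t)=\int_0^t\Cov_\pi(P_n\psi_s)\,ds$. The two are independent, so $P_nZ^N$ converges in distribution.

For the remaining coordinates, independence of the $z^i_0$ and \eqref{Doob} give
\begin{multline*}
\limsup_{N\to\infty}\E\norm{Z^N-P_nZ^N}_{-p,T}^2\\
\le2\int\norm{\delta_z-P_n\delta_z}_{-p}^2\,\bar\mu_0(dz)+8\int_0^T\!\!\int\norm{\psi_s-P_n\psi_s}_{-p}^2\,d\pi\,ds=:\varepsilon_n^2 ,
\end{multline*}
and $\varepsilon_n\to0$ by dominated convergence. Hence $\limsup_{N,N'}\beta(\mathrm{Law}\,Z^N,\mathrm{Law}\,Z^{N'})\le2\varepsilon_n$ for every $n$. By (b), $Z^N$ converges in distribution to some $\bar Z\in\cC_p$.

Set $\bar\eta_0=\bar Z_0$ and $\bar M=\bar Z-\bar Z_0$. The law of $P_n\bar Z$ is the limit found above. So $P_n\bar\eta_0$ and $P_n\bar M$ are independent, mean-zero and Gaussian, and $P_n\bar M$ has independent increments. Because $\la f,F_\xi(\bar\mu_s)\ra=\alpha\mathcal R_s[f](\xi)$, their covariances are given by \eqref{Cov} with $P_n^*f$ and $P_n^*g$ in place of $f$ and $g$. As $n\to\infty$, $P_n^*f\to f$ in $W_0^{p,2}(\Theta)$ and $P_n\bar Z\to\bar Z$ in $\cC_p$, so all these properties pass to the limit.
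\end{proof}

\section{Proof of the Main Result}\label{S:Proof}

Define $\bar\eta=\cS\bar Z$, and recall that $J\ge p+3$.

(i) The operator $\cS:\cC_p\to\cC_{p+2}$ is linear and bounded. So $\bar\eta$ is a mean-zero Gaussian process with continuous paths in $W^{-p-2,2}\subset W^{-(J-1),2}$. By Lemma \ref{L:noise} and the continuous mapping theorem, $\cS Z^N$ converges in distribution to $\bar\eta$ in $\cC_{p+2}$, hence in $D_{W^{-J,2}}([0,T])$. The Skorokhod distance is at most the uniform distance, so Lemma \ref{L:linearization} shows that $\eta^N$ has the same limit. A convergent sequence of laws is relatively compact. The paths of distributions supported in $K$ form a closed subset of $D_{W^{-J,2}}([0,T])$. This set contains every $\eta^N$, so it contains $\bar\eta$ almost surely.

(ii) By the definition of $\cS$,
\[
\bar\eta_t=\bar\eta_0+\bar M_t+\int_0^tA_s\bar\eta_s\,ds .
\]
Since $\bar\eta\in\cB_{p+1}$, this is an identity in $W^{-p-2,2}$. It may therefore be tested against every $f\in W_0^{J,2}(\Theta)$, and the result is \eqref{SPDE}. The properties of $\bar\eta_0$ and $\bar M$ are in Lemma \ref{L:noise}; in particular $\bar M$ is a martingale, being centered with independent increments.

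(iii) Let $\zeta$ have paths in $\cB_J$ and satisfy \eqref{SPDE} for $f\in C_c^\infty(\Theta)$. The exceptional null set can be chosen independent of $f$, by using a countable family of such $f$ dense in $W_0^{J+1,2}(\Theta)$. Then $\zeta$ solves \eqref{Lin} with $h=\bar\eta_0+\bar M$, and Lemma \ref{L:linear} with $j=J$ gives $\zeta=\cS(\bar\eta_0+\bar M)$. This is pathwise uniqueness. It holds on any probability space, and $\cS:\cC_J\to\cC_{J+2}$ is a fixed continuous map. So the law of $(\bar\eta_0,\bar M)$ determines the law of $\zeta$. \qed

\section{Conclusion}\label{S:Conclusion}

The central limit theorem for stochastic gradient descent in a wide one-layer network follows from the solvability of the linearized mean-field equation and the invariance principle for independent summands. The argument also yields the quantitative statement
\[
\E\sup_{t\le T}\norm{\eta^N_t-(\cS Z^N)_t}_{-J}\le CN^{-1/2},
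\]
in which $Z^N$ records separately the contribution of each initial weight and of each data sample. The independence of $\bar\eta_0$ and $\bar M$, which requires an additional argument in the compactness approach \cite{DGLMNS}, is inherited here from $Z^N$.

\appendix
\section{Proof of Lemma \ref{L:transport}}\label{App}

The field $v_t(z)$ vanishes outside the support of $b$, and it is continuous in $(t,z)$ together with all its $z$-derivatives. Let $\Phi_{s,t}$ be its flow:
\[
\partial_t\Phi_{s,t}=v_t\circ\Phi_{s,t},\qquad\Phi_{s,s}=\mathrm{id}.
\]
Each $\Phi_{s,t}$ is a smooth diffeomorphism with inverse $\Phi_{t,s}$. It is the identity outside the support of $b$, so it maps $\Theta$ onto $\Theta$. Its $z$-derivatives of every order are continuous in $(s,t,z)$.

For $f\in C_c^\infty(\Theta)$, put $f_{s,t}=f\circ\Phi_{s,t}\in C_c^\infty(\Theta)$. The chain rule and a change of variables give $\norm{f_{s,t}}_j\le C\norm f_j$. Moreover,
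\begin{equation}\label{Char}
\partial_tf_{s,t}=(v_t\cdot\nabla f)_{s,t},\qquad\partial_sf_{s,t}=-v_s\cdot\nabla f_{s,t}.
\end{equation}
The second identity follows by differentiating $f_{r,t}\circ\Phi_{s,r}=f_{s,t}$ in $r$ at $r=s$. The right sides of \eqref{Char} are supported in a fixed compact subset of $\Theta$, and all their $z$-derivatives are continuous in $(s,t,z)$. So \eqref{Char} holds in every $W_0^{l,2}(\Theta)$.

\emph{Existence.} Define $u$ by
\[
\la f,u_t\ra=\int_0^t\la f_{s,t},\gamma_s\ra\,ds .
\]
Then $\norm{u_t}_{-j}\le C\int_0^t\norm{\gamma_s}_{-j}\,ds$. The path $u$ is weakly continuous, hence Borel, so $u\in\cB_j$. By \eqref{Char}, $f_{s,t}=f+\int_s^t(v_r\cdot\nabla f)_{s,r}\,dr$. Inserting this and using Fubini's theorem,
\[
\la f,u_t\ra=\int_0^t\la f,\gamma_s\ra\,ds+\int_0^t\la v_r\cdot\nabla f,u_r\ra\,dr,
\]
which is the required equation.

\emph{Uniqueness.} Let $u\in\cB_j$ solve the equation with $\gamma=0$. Then $u$ is Lipschitz in $W^{-j-1,2}$, with derivative $L_su_s$ for almost every $s$. By \eqref{Char}, the Lipschitz function $s\mapsto\la f_{s,t},u_s\ra$ has derivative
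\[
-\la v_s\cdot\nabla f_{s,t},u_s\ra+\la f_{s,t},L_su_s\ra=0
\]
almost everywhere. Hence $\la f,u_t\ra=\la f_{0,t},u_0\ra=0$. \qed

\end{document}
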